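# A short proof of the classification of kreepers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patterson, van der Poorten and Williams determined all families of discriminants $A^2x^{2n}+Bx^n+C^2$ whose continued fraction period is linear in $n$ and whose principal cycle contains a fixed power of $x$ as a norm. We give a short proof of both directions that never computes the continued fraction. The proof also shows that the hypothesis on the principal cycle is unnecessary.

## 1. The theorem

Fix an integer $x\ge2$ and rationals $A>0$, $B$, $C$. Let $I$ be an infinite set of positive integers $n$ for which
$$D_n=A^2x^{2n}+Bx^n+C^2$$
is a positive nonsquare integer congruent to $0$ or $1$ modulo $4$. Let $\omega_n$ be $\sqrt{D_n}/2$ or $(1+\sqrt{D_n})/2$ accordingly. Write $\ell_n$ for the period length of its continued fraction and $(\omega_n+P_h)/Q_h$ for its complete quotients. The family is a *kreeper* if, for $n\in I$,

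- **(K1)** $\ell_n=an+b$ with fixed rationals $a>0$ and $b$;
- **(K2)** some $Q_h$ equals $x^g$, with $g\ge1$ fixed.

Say that $D_n$ has *standard form* if
$$D_n=\frac{c^2}{d^2}\,G_n,\qquad G_n=\Big(qrx^n+\frac{mz^2x^k-ly^2}{q}\Big)^2+4rly^2x^n .$$
Here $c,d,q,r,y,z,k$ are positive integers and $l,m$ are nonzero integers, all independent of $n$. We require that $r,l,m$ be squarefree, that $qr,\ x,\ ly,\ mz$ be pairwise coprime, and that
$$q\mid mz^2x^k-ly^2,\qquad rly^2mz^2\mid G_n .$$
We take $c/d$ in lowest terms. The *$x$-part* of a nonzero integer is its largest divisor composed of primes dividing $x$.

**Theorem.**

**(A)** *Suppose that $x$ is not a perfect power, and that $\ell_n$ is unbounded and $O(n)$ on $I$. Then, after a fixed shift of the index $n$, $D_n$ has standard form for all large $n\in I$.*

**(B)** *Suppose that $D_n$ has standard form for $n\in I$. Then $I$ is a finite union of sets on each of which* (K1) *holds. Moreover, let $s$ be the $x$-part of $c$. There is a fixed $g\ge1$ such that $s^2x^g$ occurs among the $Q_h$ for all large $n\in I$.*

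### Previous results

The prototype is Shanks' sequence $(2^n+3)^2-8$. Families of this kind were found by Nyberg, Shanks, Hendy, Bernstein, Azuhata, Levesque–Rhin, van der Poorten and Williams; see [W] and the history in [P, Ch. 2].

The classification says that kreepers have standard form, and conversely. It is the main theorem of Patterson's thesis [P, Overview and Chs. 5, 7], and was published by Patterson, van der Poorten and Williams [PPW]. I know of no other proof. Our normalisations are also made there, explicitly or tacitly: $A\ne0$, bounded periods are excluded, $n$ may be shifted, and a perfect power $x$ is replaced by its root.

### What is new

**A simpler proof.** The proof of necessity in [P] extends Yamamoto's regulator bound to independent ideals, compares regulators of different orders, and invokes theorems of Schinzel, Pourchet and Mendès France. It also needs an explicit recursion for the complete quotients, with about ten auxiliary parameters. The converse needs a further recursion, several case analyses at the prime $2$, and the removal of nonpositive partial quotients.

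None of this is used here. Part (A) consists of three applications of Lemma 3. Part (B) comes from the periodicity of powers in a finite ring. The only non-elementary input is Ridout's theorem, used once. The earlier proof also depends on it, through Pourchet's theorem (see [CZ]).

**A weaker hypothesis.** Part (A) does not assume (K2). Removing this assumption is posed as an open problem in the Conclusion of [P].

**A small correction.** Part (B) gives (K2) exactly as stated when $\gcd(c,x)=1$. In general the factor $s^2$ cannot be dropped, as an example at the end of §6 shows. The norms computed in [P, Ch. 7] carry the same factor.

Two ideas are borrowed. Producing many members of the cycle from powers of an element of small norm is due to Yamamoto [Y]. Cutting a continued fraction before its first exponentially large partial quotient is familiar from work on power sums [CZ, BL, S].

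## 2. The principal cycle

Throughout, $n\in I$ is large, $X=x^n$, $D=D_n$ and $\ell=\ell_n$. The words "fixed" and "bounded", and all implied constants, are uniform in $n$ and in the running index $j$. For positive rationals, $f\approx f'$ means that $f/f'$ lies in a fixed finite set.

Let $\mathcal O=\mathbb Z[\omega_n]\subset K=\mathbb Q(\sqrt D)$, with conjugation $\zeta\mapsto\bar\zeta$, trace $\operatorname{Tr}$ and norm $N$. The *content* of a nonzero element of $\mathcal O$ is the largest integer dividing it in $\mathcal O$.

Write $\zeta\sim\zeta'$ if $\zeta/\zeta'\in\mathbb Q^\times$. Each $\zeta\in K^\times$ is equivalent to a unique positive $\zeta^*\in\mathcal O$ of content $1$. Put
$$Q(\zeta)=|N\zeta^*|,\qquad H(\zeta)=\text{the denominator of }(\operatorname{Tr}\zeta)^2/N\zeta .$$
Both depend only on the class of $\zeta$. Call $\zeta$ *small* if $Q(\zeta)$ is bounded.

Let $\omega$ be the integer translate of $\omega_n$ with $-1<\bar\omega<0$. Then $\omega=[a_0,a_1,\dots]$ is purely periodic. Extend $a_h$ periodically to $h\in\mathbb Z$, and define
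$$\theta_{-1}=-\bar\omega,\qquad\theta_0=1,\qquad\theta_{h+1}=a_h\theta_h+\theta_{h-1}.$$
We use three classical facts (see [JW, Chs. 3, 5]).

- **(F1)** Each pair $\theta_{h-1},\theta_h$ is a basis of $\mathcal O$. The $\theta_h$ are positive and increasing, the $|\bar\theta_h|$ are decreasing, and $N\theta_h=(-1)^hQ_h$. Also $Q_{h+\ell}=Q_h$, and $Q_h=1$ if and only if $\ell\mid h$.
- **(F2)** Subtracting from a complete quotient its conjugate gives
$$\sqrt D/Q_h=[a_h,a_{h+1},\dots]+[0,a_{h-1},a_{h-2},\dots].$$
- **(F3)** (Lagrange) If $Q(\zeta)<\sqrt D/2$, then $\zeta^*=\theta_h$ for a unique $h\in\mathbb Z$. We denote this index by $h(\zeta)$.

Given a fixed positive integer $F$, let $\mathcal O'$ be the set of algebraic integers in $F^{-1}\mathcal O$. It has the form $\mathbb Z+\mathbb Z\tau$ with $\tau$ an algebraic integer, so it is a ring stable under conjugation.

**Lemma 1.**

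(a) *If $0\ne\zeta\in\mathcal O'$ and $\gcd(\operatorname{Tr}\zeta,N\zeta)$ is bounded, then $Q(\zeta)\approx|N\zeta|$.*

(b) *If $u$ is small, then $Q(u\zeta)\approx Q(\zeta)$ for all $\zeta\in K^\times$.*

(c) *If $\zeta$ is small, then $H=H(\zeta)$ is bounded and $Q(\zeta^{2j})\approx H^{2j}$ for $j\ge0$.*

*Proof.* (a) The content $f$ of $F\zeta$ divides its trace and norm, so $f$ is bounded. Now $Q(\zeta)=(F/f)^2|N\zeta|$.

(b) The content of $u^*\zeta^*$ divides that of $\overline{u^*}u^*\zeta^*$, which is $Q(u)$.

(c) We may assume $\zeta=\zeta^*$, so that $H\mid N\zeta$. The element $\lambda=H\zeta^2/N\zeta$ has norm $H^2$. Its trace $H(\operatorname{Tr}\zeta)^2/N\zeta-2H$ is an integer prime to $H$. Hence $\lambda\in\mathcal O'$ if $F$ is a common multiple of the possible values of $N\zeta$. Since $\operatorname{Tr}(\lambda^j)\equiv(\operatorname{Tr}\lambda)^j \pmod{N\lambda}$ for $j\ge1$, part (a) applies to $\lambda^j\sim\zeta^{2j}$. ∎

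The next lemma lets us count steps without computing them.

**Lemma 2.** *Let $v=\theta_h$ and $w=\theta_{h+i}$ with $i\ge1$, and put $\Delta=|v\bar w-\bar vw|/\sqrt D$. Then $\Delta$ is a positive integer and $i\le\Delta+1$. Moreover, $i$ is determined by $\Delta$, the classes of $v$ and $w$ modulo $\Delta\mathcal O$, and the sign of $N(w/v)$.*

*Proof.* The recurrence gives $w=Pv+\Delta'\theta_{h-1}$, where $P/\Delta'=[a_h,\dots,a_{h+i-1}]$ in lowest terms. By (F1), $\Delta'=\Delta$. A continued fraction with $i$ terms has denominator at least $i-1$.

As $v$ has content $1$, the congruence $w\equiv Pv\pmod{\Delta\mathcal O}$ determines $P/\Delta$ modulo $1$. A rational number has exactly two expansions. Their lengths are consecutive integers that depend only on its class modulo $1$. The sign of $N(w/v)$ is $(-1)^i$, and this selects one of the two lengths. ∎

## 3. A linear period restricts the norms

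We use the following case of Ridout's theorem ([R]; see [BG, §6.2]).

> For a finite set $S$ of primes and $\epsilon>0$, only finitely many pairs of coprime positive integers $b_1,b_2$ satisfy
> $$0<|b_1/b_2-1|\prod_{p\in S}|b_1b_2|_p<b_2^{-2-\epsilon}.$$

**Lemma 3.** *Suppose $\ell_n=O(n)$. Fix a finite set $S$ of primes and $\delta>0$. Call $\zeta\in K^\times$ bad if all prime factors of $Q(\zeta)$ lie in $S$, and both $X/Q(\zeta)$ and its denominator exceed $X^\delta$. Then $Q$ takes only $o(n)$ values on bad elements.*

*Proof.* Suppose not. By (F3), every bad element is equivalent to some $\theta_h$. So, for infinitely many $n$, the bad $\theta_h$ fill at least a fixed positive proportion of the period. Hence there are bad $\theta_{h'},\theta_h,\theta_{h''}$ with $h'<h<h''$ and $h''-h'$ bounded.

By (F2), all partial quotients are $O(X)$, and $a_{h'},a_{h''}\gg X^\delta$. Pass to a subsequence on which $h-h'$ and $h''-h$ are constant and $\log a_{h+i}/\log X$ converges for each $i$ with $h'\le h+i\le h''$.

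Cut each of the two continued fractions in (F2) just before the first term $a_{h+i}$, $i\ne0$, for which this limit is positive. The two truncations have denominators $X^{o(1)}$ and errors $O(X^{-\tau})$, for a fixed $\tau\in(0,\delta]$. Let $u/v$ be their sum in lowest terms, and put $\rho=AX/Q_h$. Since $\sqrt D=AX+O(1)$ and $Q_h>X^\delta$, we obtain
$$|\rho-u/v|\ll X^{-\tau},\qquad v=X^{o(1)}.$$
The denominator of $\rho$ is $\gg X^\delta$, so $\rho\neq u/v$.

Enlarge $S$ to contain the primes occurring in $A$ and $x$. Write $u/(v\rho)=b_1/b_2$ in lowest terms. Then $b_1/b_2\ne1$, $b_1/b_2\to1$, and $b_2\le X^{1+o(1)}$. The part of $b_1b_2$ prime to $S$ is at most $uv\ll\rho v^2$. Therefore
$$|b_1/b_2-1|\prod_{p\in S}|b_1b_2|_p\ll\frac{X^{-\tau}}{\rho}\cdot\frac{\rho v^2}{b_2^2}=\frac{X^{-\tau+o(1)}}{b_2^2}.$$
This contradicts Ridout's theorem with $\epsilon=\tau/2$. ∎

**Corollary 4.** *Suppose $\ell_n=O(n)$ and $x$ is not a perfect power. If $\zeta$ is small, then $H(\zeta)\in\{1,x,x^2,\dots\}$ for all large $n$.*

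*Proof.* Otherwise, on a subsequence, $H=H(\zeta)$ is constant and not a power of $x$. Since $x$ is not a perfect power, $H$ is not a rational power of $x$ either. Now
$$\sum_p\frac{\operatorname{ord}_pH}{\log H}\log p=1=\sum_p\frac{\operatorname{ord}_px}{\log x}\log p,$$
and the two sums do not agree term by term. So there are a prime $p$ and $0<\vartheta<1$ with
$$\vartheta\,\frac{\operatorname{ord}_pH}{\log H}>\frac{\operatorname{ord}_px}{\log x}.$$

There are $\gg n$ integers $j$ with $X^\vartheta\le H^{2j}\le X^{(1+\vartheta)/2}$. For each of them, $X/H^{2j}\ge X^{(1-\vartheta)/2}$ and $\operatorname{ord}_p(H^{2j}/X)\gg n$. By Lemma 1(c), the elements $\zeta^{2j}$ are bad for suitable fixed $S$ and $\delta$, and they give $\gg n$ values of $Q$. This contradicts Lemma 3. ∎

## 4. Two chains of elements

Since $D$ is not a square, $B/(2A)\ne\pm C$. So there are a rational $\kappa>0$ and coprime nonzero integers $M,L$ with $\kappa(M+L)=B/(2A)$ and $\kappa(M-L)=C$. Put $R=A/\kappa$ and $t=RX+M+L$. Then
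$$D=\kappa^2E,\qquad E=t^2-4ML=(RX+M-L)^2+4LRX. \tag{1}$$

Standard form is the same as a representation (1) satisfying

> **(S)** $R\in\mathbb Z$; $M=M_0x^k$ with $k\ge1$; the integers $R,M_0,L,x$ are pairwise coprime; and $RM_0L\mid E$.

The dictionary is $R=q^2r$, $M_0=mz^2$, $L=ly^2$, $c/d=\kappa q$ and $E=q^2G_n$. The condition $q\mid M-L$ follows from $R\mid E$ and (1).

For any representation (1), put
$$\gamma=\tfrac12(t+\sqrt E),\qquad\alpha=\gamma-L,\qquad\beta=\gamma-M.$$
From $\gamma^2=t\gamma-ML$ we get
$$N\gamma=ML,\qquad N\alpha=-LRX,\qquad N\beta=-MRX,\qquad\alpha\beta=RX\gamma. \tag{2}$$
A fixed multiple of $\gamma$ lies in $\mathcal O$, so $\gamma$ is small.

Each $\zeta\in\{\alpha,\beta,\gamma\}$ satisfies $\zeta>|\bar\zeta|$ and $\zeta-\bar\zeta=\sqrt E$. Suppose that $w/v\sim\zeta$ and $Q(v),Q(w)<\sqrt D/2$. Then $h(v)<h(w)$, because $|\theta_h/\bar\theta_h|$ increases with $h$. Also $(v\bar w-\bar vw)^2/|N(vw)|=E/|N\zeta|$. So Lemma 2 applies to $v^*,w^*$ with
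$$\Delta^2=\frac{Q(v)Q(w)}{\kappa^2|N\zeta|}. \tag{3}$$
In particular,
$$0<h(u\gamma)-h(u)\ll1\qquad\text{for small }u. \tag{4}$$

For the rest of this section, assume the following weak form of (S):
$$R\in\mathbb Z,\qquad ML=x^kW\ \ (k\ge0),\qquad\gcd(W,x)=1,\qquad W\mid t^2. \tag{5}$$
Then $\gamma$ and $\mu=\gamma^2/|W|$ are algebraic integers, and $N\mu=x^{2k}$. Fix $F$ with $F(WLR)^{-1}\mathbb Z[\gamma]\subset\mathcal O$, so that $\gamma,\mu\in\mathcal O'$.

Put $e=(F^2)!$. For $F'\mid F$, the ring $\mathcal O'/F'\mathcal O'$ has at most $F^2$ elements. Hence
$$\zeta^e\in1+F'\mathcal O'\quad\text{whenever }\zeta\in\mathcal O'\text{ and }\gcd(N\zeta,F')=1. \tag{6}$$
In particular, the $e$th power of any unit of $\mathcal O'$ lies in $\mathcal O$.

**Lemma 5.** *Assume* (5) *with $k\ge1$. Let $U$ and $T$ be the $x$-parts of $M$ and $L$, so that $UT=x^k$. Write $n=2kJ+\nu$ with $1\le\nu\le2k$. For $0\le j\le J$, put $\alpha_j=\alpha\mu^j/U^{2j}$. Then $\alpha_j\in\mathcal O'$, its trace is prime to $x$, and*
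$$N\alpha_j=-LRX(T/U)^{2j},\qquad |W|^j\operatorname{Tr}\alpha_j\equiv(M/U)^{2j}(M-L)\pmod{Rx}, \tag{7}$$
$$Q(\mu^j)\approx x^{2kj},\qquad Q(\alpha_j)\approx X(T/U)^{2j}. \tag{8}$$

*Proof.* Each prime factor of $x$ divides exactly one of $M$ and $L$. So $t$ and $M-L$ are prime to $x$. Thus $H(\gamma)=x^k$, and Lemma 1(c) gives the first half of (8).

By (2), $\alpha\gamma=M\alpha+RX\gamma$. Hence $\alpha\gamma^{2j}\equiv M^{2j}\alpha\pmod{RX\mathcal O'}$. Since $xU^{2j}\mid X$, division by $U^{2j}$ gives
$$|W|^j\alpha_j\in(M/U)^{2j}\alpha+Rx\,\mathcal O'.$$
Both $|W|^j\alpha_j$ and $U^{2j}\alpha_j$ lie in $\mathcal O'$, and $\gcd(W,U)=1$, so $\alpha_j\in\mathcal O'$. Taking traces gives the congruence in (7), which shows that $\operatorname{Tr}\alpha_j$ is prime to $x$. The norm comes from (2). So $\gcd(\operatorname{Tr}\alpha_j,N\alpha_j)$ divides $LR$, and Lemma 1(a) completes the proof. ∎

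## 5. Proof of (A)

**Step 1: (5) holds with $k\ge1$.** Let $p\mid x$. For large $n$, $t$ is a $p$-adic integer congruent to $M+L$ modulo $p$, so it is a $p$-adic unit if $p\mid ML$. Hence $H(\gamma)$, the denominator of $t^2/(ML)$, has the same $x$-part as $ML$.

By Corollary 4, $H(\gamma)=x^k$. Therefore $ML=x^kW$ with $\gcd(W,x)=1$ and $t^2/W\in\mathbb Z$. In particular $k$ is fixed, and $t$ and $RX$ are integers. After a shift of $n$ we have $R\in\mathbb Z$, and (5) holds.

If $k=0$, then $\mu^e$ is a unit of $\mathcal O$. So $\ell$ divides $h(\mu^e)=h(\gamma^{2e})$, which is positive and bounded by (4). As $\ell$ is unbounded, $k\ge1$.

**Step 2: $x^k$ divides $M$ or $L$.** The integers $U$ and $T$ are coprime and $UT>1$. By the symmetry of (1) in $M$ and $L$, we may assume $U>T$.

By (8), $X/Q(\alpha_j)\approx(U/T)^{2j}$. If $T>1$, the $\alpha_j$ with $J/2\le j\le J$ are therefore bad for suitable fixed $S$ and $\delta$, and they give $\gg n$ values of $Q$. This contradicts Lemma 3. So $T=1$, $M=M_0x^k$ and $W=M_0L$.

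**Step 3: the conditions on $R$.** The element $\eta=\alpha_J$ is small, its norm is $-LRx^\nu$, and its trace is prime to $x$. Write $R=R_0R_1$, where $R_1$ is the $x$-part of $R$. Then the $x$-part of $H(\eta)$ is $R_1x^\nu$. By Corollary 4, $R_1$ is a power of $x$ and $R_0\mid(\operatorname{Tr}\eta)^2$.

A prime dividing both $R_0$ and $W$ would divide both $ML$ and $t-RX=M+L$. So $\gcd(R_0,W)=1$. The congruence in (7) now gives $R_0\mid(M-L)^2$, and hence $R_0\mid E$. Also $W\mid E$ by (5), so $R_0M_0L\mid E$.

Shifting $n$ to absorb $R_1$ gives (S). ∎

## 6. Proof of (B)

Assume (S). Then Lemma 5 applies with $W=M_0L$, $U=x^k$ and $T=1$. The element $\eta=\alpha_J$ is small, and since $\mu\bar\mu=x^{2k}$,
$$\alpha_j=\alpha/\bar\mu^{\,j}=\eta\,\bar\mu^{\,J-j}.$$

**Step 1: multiplication by $\eta$ takes linearly many steps.** We claim that, for small $u$,
$$h(u\eta)-h(u)=a'n+O(1), \tag{9}$$
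where $a'$ lies in a fixed finite set of positive rationals.

Scale $u$ so that $u=Fu^*$. Put $v_j=u\mu^j$ and $w_j=u\eta\bar\mu^{\,J-j}$, and consider the five positive elements
$$v_j,\quad w_j,\quad\gamma v_j,\quad\gamma w_j,\quad v_{j+1} \tag{10}$$
of $\mathcal O$. By (2), their successive ratios are equivalent to $\alpha,\beta,\alpha,\beta$.

By Lemmas 5 and 1(b), both their absolute norms and their $Q$-values are alternately $\approx x^{2kj}$ and $\approx x^{n-2kj}$. So their contents are bounded, and so are the four numbers $\Delta$ that (3) assigns to neighbours. For a large fixed $j_0$, all five have $Q<\sqrt D/2$ in the range $j_0\le j\le J-j_0$.

Let $Z$ be a fixed common multiple of all possible products of such a content and such a $\Delta$. The ring $\mathcal O'/Z\mathcal O'$ has $Z^2$ elements. In it, the powers of $\mu$ and of $\bar\mu$ are periodic from the exponent $Z^2$ on, with period $\pi=(Z^2)!$. Enlarge $j_0$ so that $j_0\ge Z^2$.

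For given $n$ and $u$, and $j$ in our range, the following data then depend only on $j\bmod\pi$:

- the elements (10) modulo $Z\mathcal O$, because $u\mathcal O'\subset\mathcal O$;
- their contents, because these divide $Z$;
- the numbers $\Delta$, by (3), because the product of the norms of two neighbours is independent of $j$;
- the elements (10) divided by their contents, modulo each $\Delta\mathcal O$.

The signs of the norms are independent of $j$. By Lemma 2, $h(v_{j+1})-h(v_j)$ is therefore a bounded positive integer depending only on $j\bmod\pi$. Summing over $j$ and using $J=n/(2k)+O(1)$ gives
$$h(v_{J-j_0})-h(v_{j_0})=a'n+O(1),$$
with $a'$ as claimed.

Three stretches remain. The one from $v_{J-j_0}$ to $w_{J-j_0}$ has bounded length by Lemma 2. Those from $u$ to $v_{j_0}\sim u\gamma^{2j_0}$, and from the small element $w_{J-j_0}$ to $u\eta\sim w_{J-j_0}\gamma^{2j_0}$, have bounded length by (4). This proves (9).

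**Step 2: closing the cycle.** By (1) and (S), $LR$ divides $(\operatorname{Tr}\alpha)^2=E-4LRX$. So $\sigma=\alpha^2/|LR|$ is an algebraic integer of norm $x^{2n}$, and it lies in $\mathcal O'$.

A maximal ideal of $\mathcal O'$ containing $\sigma$ and $\mu$ would contain $x$, $\alpha$ and $\gamma$, and hence $L=\gamma-\alpha$. This is impossible, as $\gcd(x,L)=1$. So $\sigma$ and $\mu$ are comaximal, and so are $\bar\sigma$ and $\bar\mu$. The identity $\sigma^k\bar\sigma^k=\mu^n\bar\mu^n$ now shows that
$$\varepsilon=\sigma^k/\bar\mu^{\,n}\sim\eta^{2k}\gamma^{2\nu}$$
lies in $\mathcal O'$ and has norm $1$. Thus $\varepsilon^e$ is a unit of $\mathcal O$, and $h(\varepsilon^e)=i\ell$ for some integer $i$.

We reach the class of $\varepsilon^e$ from $1$ by $2ke$ multiplications by $\eta$ and $2\nu e$ multiplications by $\gamma$. All intermediate products are small. By (9) and (4),
$$i\ell=a''n+O(1),$$
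with $a''$ in a fixed finite set of positive rationals.

By (8) and (F3), the elements $\mu^j$ with $j\le J/2$ give $\gg n$ distinct values $Q_h$. So $\ell\gg n$, and $i$ is a bounded positive integer. Hence $a=a''/i$ takes finitely many values. So does $b=\ell-an$, which is bounded and has bounded denominator. This proves the first assertion of (B).

**Step 3: the norm $s^2x^g$.** Put $\lambda=\mu^e$ and $g=2ke$. Then $N\lambda=x^g$, and $\operatorname{Tr}\lambda$ is prime to $x$, as in the proof of Lemma 1(c). So $\lambda^*=s'\lambda$, where $s'$ is the least positive integer with $s'\lambda\in\mathcal O$. This is the denominator of the rational number $(\lambda-\bar\lambda)/\sqrt D$.

Apply (6) with $F'$ the part of $F$ prime to $x$. It shows that $s'$ divides the $x$-part of $F$. On the other hand,
$$\frac{(\lambda-\bar\lambda)^2}{D}=\frac{(\operatorname{Tr}\lambda)^2-4x^g}{G_n}\cdot\frac{d^2}{c^2},$$
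and both terms of the first fraction on the right are prime to $x$. Hence $s'=s$. So $Q(\lambda)=s^2x^g$, and this is some $Q_h$ by (F3). ∎

**The factor $s^2$ is needed.** Take $x=6$, $c=2$ and all other parameters equal to $1$. Then $G_n=(6^n+5)^2+4\cdot6^n\equiv1\pmod{24}$ and $\mathcal O=\mathbb Z[\sqrt{G_n}]$. By (B), $\ell_n=O(n)$.

Suppose $\zeta=u+v\sqrt{G_n}$ has content $1$ and norm $\pm6^g$, with $g\ge1$ fixed. Then $u$ and $v$ are prime to $6$. So $g\ge3$ and $H(\zeta)=6^g/4$, which Corollary 4 excludes for large $n$.
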